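\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem*{identities}{The Identities}
\newtheorem*{inequalities}{Orthospectrum Inequalities}
\newtheorem*{comparison}{Chimney Comparison}
\newtheorem*{rational}{Rational Inequality}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\def\H{\mathbb H}
\def\area{\textnormal{area}}
\def\volume{\textnormal{volume}}
\def\Ric{\operatorname{Ric}}
\def\Hess{\operatorname{Hess}}
\def\dist{\operatorname{dist}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\sn{\operatorname{sn}}
\def\II{\mathrm{II}}
\def\tM{\widetilde M}
\newcommand{\ingredient}[1]{\smallskip\noindent{\bf #1:}}

\title[Chimneys and Ricci curvature]{Chimneys, Ricci curvature, and the identities of Basmajian and Bridgeman}
\author{Claude}
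\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the orthospectrum identities of Basmajian and Bridgeman are the equality cases of two
inequalities in Riemannian geometry. Let $M$ be a compact $n$-manifold with $\Ric\ge-(n-1)$ whose
boundary $S$ is convex and intrinsically hyperbolic, or merely satisfies the hyperbolic isoperimetric
inequality. Then the two sums over the orthospectrum are at most the area of $S$ and the volume of $M$
respectively, and equality in either one forces $M$ to be hyperbolic with totally geodesic boundary.
Both inequalities come from a comparison theorem for Calegari's chimneys. For example, if $n=3$ and
$S$ has curvature at most $-1$, then $\sum_i 1/(e^{2l_i}-1)\le-\chi(S)/4$.
\end{abstract}

\maketitle

\section{Orthospectrum inequalities}\label{main_section}

Throughout, $M$ is a smooth compact connected Riemannian manifold of dimension $n=m+1\ge2$ with nonempty
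boundary $S$. Suppose for the moment that $M$ is hyperbolic and $S$ is totally geodesic. The geodesic arcs
meeting $S$ at right angles at both ends are the {\em orthogeodesics}, and the list of their lengths $l_i$
is the {\em orthospectrum}. Basmajian, Bridgeman and Kahn found that this list determines the size of both
$S$ and $M$.

\begin{identities}[\cite{Basmajian, Bridgeman, Bridgeman_Kahn}]
There are functions $a_n$ and $v_n$ such that every compact hyperbolic $n$-manifold $M$ with totally
geodesic boundary $S$ satisfies
$$\area(S)=\sum_i a_n(l_i)\qquad\text{and}\qquad\volume(M)=\sum_i v_n(l_i).$$
\end{identities}

Calegari \cite{Calegari} obtained both identities by cutting a cover of $M$ into {\em chimneys}. Given two
hyperplanes at distance $l$ in $\H^n$, the chimney is swept out by the segments which leave the first
orthogonally and end on the second. Its base is a ball of radius $\iota(l)$, where $\cosh\iota(l)=\coth l$.
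The segment starting at distance $r$ from the center has length $T_l(r)$, where
$\tanh T_l(r)=\tanh l\cosh r$. Let $\Omega_m$ be the area of the unit $m$-sphere. For a Borel function
$w\ge0$, write
$$\langle w\rangle_l=\Omega_{m-1}\int_0^{\iota(l)}w(T_l(r))\sinh^{m-1}r\,dr.$$
A hyperplane at distance $t$ from a point fills the fraction
$$h(t)=\frac{\Omega_{m-1}}{\Omega_m}\int_0^{\arccos(\tanh t)}\sin^{m-1}r\,dr$$
of its visual sphere. In this notation Calegari's summands are
$$a_n(l)=2\langle1\rangle_l,\qquad v_n(l)=2\langle k\rangle_l,\qquad\text{where }
k(T)=\int_0^T h(t)\cosh^m t\,dt.$$
Masai and McShane \cite{Masai_McShane} proved that this $v_n$ is the function of Bridgeman and Kahn.

The identities have since been extended to higher moments \cite{Bridgeman_Tan, Vlamis} and to manifolds
with cusps \cite{Vlamis_Yarmola}, always in constant curvature. The closest results we know in variable
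curvature are collar theorems, which amount to estimates for a single term. These are due to Buser
\cite{Buser} and Chavel--Feldman \cite{Chavel_Feldman} for surfaces, and to Basmajian, Brisson, Hassannezhad
and M\'etras \cite{BBHM} in higher dimensions under pinched negative sectional curvature. Here we bound the
whole of both sums, sharply and in every dimension, with only a lower bound on the Ricci curvature in the
interior of $M$.

\begin{definition}
We call $M$ {\em admissible} if
\begin{enumerate}
\item[(i)] $\Ric\ge-(n-1)$;
\item[(ii)] $S$ is convex, that is, $\II(X,X)=\langle\nabla_X\nu,X\rangle\ge0$ for $X$ tangent to $S$,
where $\nu$ is the outward unit normal; and
\item[(iii)] in the universal cover of each component of $S$, with its intrinsic metric, every bounded set
of finite perimeter has at least the perimeter of a ball of the same volume in $\H^m$.
\end{enumerate}
\end{definition}

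Condition (iii) is automatic if $n=2$, and it holds whenever $S$ is hyperbolic. It also holds if $S$ has
sectional curvature at most $-1$, by Bol \cite{Bol} for $n=3$ and Kleiner \cite{Kleiner} for $n=4$. For
general $n$ this last implication is the generalized Cartan--Hadamard conjecture, proofs of which appear in
the recent preprints \cite{OpenAI, ADNR}. None of our arguments uses those preprints. Every compact manifold
whose boundary carries a hyperbolic metric has admissible metrics; see \S~\ref{explicit_section}.

\begin{definition}
Let $\tM$ be the universal cover of $M$, with deck group $\Gamma$. A {\em wall} is a simply connected
component of $\partial\tM$. A pair of distinct walls is {\em acylindrical} if no nontrivial element of
$\Gamma$ preserves each of them. The {\em orthospectrum} has one entry $l_i$ for each $\Gamma$-orbit of
unordered acylindrical pairs, namely the distance between the two walls. If some element of $\Gamma$
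exchanges the two walls, the entry has weight $1/2$ in all sums; this requires $\Gamma$ to have $2$-torsion.
\end{definition}

So $l_i$ is the least length of an arc in a given relative homotopy class. If $M$ is hyperbolic with
totally geodesic boundary, then all components of $\partial\tM$ are walls and all pairs are acylindrical,
and we recover the usual orthospectrum. Our main result is the following.

\begin{inequalities}
If $M$ is admissible, then
$$\sum_i a_n(l_i)\le\area(S)\qquad\text{and}\qquad\sum_i v_n(l_i)\le\volume(M).$$
In each of the two, equality holds if and only if $M$ is hyperbolic and $S$ is totally geodesic.
\end{inequalities}

The proof needs chimneys in variable curvature, so assume from now on that $M$ is admissible. Since $S$ is
convex, shortest paths in $\tM$ are geodesics (see \cite{Bishop}). Moreover, a geodesic which is tangent to
$\partial\tM$ stays in $\partial\tM$. Indeed, along a geodesic near the boundary, the distance $b\ge0$ to
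the boundary satisfies $b''\le Cb$, so $b$ vanishes identically if it has a double zero.

By a {\em source} $Q$ we mean either a wall or an interior point of $\tM$. Put
$$f=\cosh\ \text{ if $Q$ is a wall},\qquad f=\sinh\ \text{ if $Q$ is a point}.$$
The inward unit normals $v$ to $Q$ form a copy of $Q$ in the first case and a unit $m$-sphere in the second,
and $dv$ denotes the Riemannian measure on them. Let $\gamma_v$ be the geodesic with initial velocity $v$,
and let $T(v)\in(0,\infty]$ be the first positive time at which it meets $\partial\tM$. It does so
transversally, so $T$ and the exit point $E(v)=\gamma_v(T(v))$ are smooth on the open set where $T$ is
finite. Let $J(v,t)$ be the Jacobian of $(v,t)\mapsto\gamma_v(t)$, and put $j(v,t)=J(v,t)/f(t)^m$.

\begin{definition}
Let $P\ne Q$ be a wall. The {\em base} $B=B(Q,P)$ is the set of $v$ such that $E(v)\in P$ and
$T(v)=\dist(Q,E(v))$. The {\em chimney} is the set of points $\gamma_v(t)$ with $v\in B$ and $0<t<T(v)$,
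and its {\em top} is $P$.
\end{definition}

Every point of $P$ is joined to $Q$ by a shortest path, so $E(B)=P$. For $v\in B$ there are no focal points
before time $T(v)$. The comparison theorem of Bishop and Heintze--Karcher \cite{Heintze_Karcher}, which uses
(i) and the sign of the mean curvature in (ii), therefore says that
\begin{equation}\label{HK}
j(v,t)\text{ is nonincreasing on }(0,T(v)],\text{ and tends to $1$ as }t\to0.
\end{equation}
One normally uses \eqref{HK} to bound volumes from above. We read it from the top of the chimney downwards,
and it gives bounds from below.

\begin{comparison}
Let $M$ be admissible with $n\ge3$, and let $P$ be a wall at distance $l>0$ from a source $Q$.
\begin{enumerate}
\item[(a)] If $Q$ is a wall and the pair $Q,P$ is acylindrical, then for every Borel function $w\ge0$,
$$\int_B w(T(v))\,j(v,T(v))\,dv\ge\langle w\rangle_l.$$
\item[(b)] If $Q$ is a point, then $B$ has measure at least $\Omega_m h(l)$.
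\end{enumerate}
\end{comparison}

We prove this in \S~\ref{comparison_section}. Granting it, the two inequalities for $n\ge3$ follow along the
lines of Calegari's proof of the identities.

\begin{proof}[Proof of the area inequality, $n\ge3$]
Choose one wall $Q$ in each $\Gamma$-orbit of walls, and let $\Gamma_Q$ be its stabilizer. Among the walls
forming an acylindrical pair with $Q$, choose one wall $P$ in each $\Gamma_Q$-orbit. The chosen pairs
$(Q,P)$ list each $l_i$ twice, or once if it has weight $1/2$.

A vector $v$ normal to $Q$ lies in at most one base, since it determines $E(v)$. Thus if $g\in\Gamma_Q$
takes a point of a chosen base $B(Q,P)$ into a chosen base $B(Q,P')$, then $gP=P'$, so $P=P'$ and $g=1$.
Hence the chosen bases project injectively to disjoint subsets of $S$. By \eqref{HK} and (a) with $w=1$,
\begin{equation}\label{area_chain}
\area(S)\ge\sum_{(Q,P)}\area(B)\ge\sum_{(Q,P)}\int_B j(v,T(v))\,dv\ge\sum_i a_n(l_i).
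\end{equation}
\end{proof}

\begin{proof}[Proof of the volume inequality, $n\ge3$]
For an interior point $x$, the bases $B(x,P)$ are disjoint subsets of the unit sphere. So (b) gives
$\sum_P h(\dist(x,P))\le1$, where the sum is over all walls. Integrating over $M$ and unfolding,
\begin{equation}\label{unfold}
\volume(M)\ge\sum_Q\int_{\tM/\Gamma_Q}h(\dist(x,Q))\,dx,
\end{equation}
with $Q$ running over the walls chosen above. A point $\gamma_v(t)$ of a chimney is at distance $t$ from $Q$.
It determines $v$, because $\gamma_v$ continues to minimize beyond it. Hence the chimneys of the chosen pairs
$(Q,P)$ project injectively to disjoint subsets of $\tM/\Gamma_Q$. By \eqref{HK} and (a) with $w=k$, a chimney
whose walls are at distance $l$ contributes
\begin{equation}\label{volume_chain}
\int_B\int_0^{T(v)}h(t)\cosh^m t\;j(v,t)\,dt\,dv\ge\int_B k(T(v))\,j(v,T(v))\,dv\ge\frac{v_n(l)}2
\end{equation}
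to the right side of \eqref{unfold}. Summing over the chosen pairs finishes the proof.
\end{proof}

\begin{proof}[The case of equality, $n\ge3$]
The Identities give equality for hyperbolic manifolds with totally geodesic boundary. Conversely, we claim
that equality in either inequality implies the following.
\begin{itemize}
\item[$(*)$] Every component of $\partial\tM$ is a wall, and for almost every inward normal $v$ we have
$J(v,t)=\cosh^m t$ for $0\le t<T(v)$.
\end{itemize}
If equality holds in \eqref{area_chain}, the bases cover almost all of $S$, and $j(v,T(v))=1$ almost
everywhere on them. Then $(*)$ follows from \eqref{HK}.

Suppose instead that equality holds for the volume. Equality in \eqref{unfold} shows that almost every
geodesic from almost every point first meets $\partial\tM$ in a wall, so all boundary components are walls.
The chimneys must fill almost all of each $\tM/\Gamma_Q$. Looking in a thin collar of $Q$, we see that their
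bases cover almost all of $Q/\Gamma_Q$. Finally, equality in \eqref{volume_chain} makes $j(v,t)$ independent
of $t$ for almost every $v$. This proves the claim.

Take $v$ as in $(*)$, and let $A(t)$ be the shape operator of the parallel hypersurfaces along $\gamma_v$.
Then $\tr A=m\tanh t$, and the traced Riccati equation gives
$$|A|^2=-(\tr A)'-\Ric(\gamma_v',\gamma_v')\le m\tanh^2t=(\tr A)^2/m.$$
So $A=\tanh t\cdot\mathrm{Id}$. By continuity, $S$ is totally geodesic, and on the open set $\{0<t<T(v)\}$
the map $(v,t)\mapsto\gamma_v(t)$ pulls the metric back to $dt^2+\cosh^2t\,g_S$. The image of this set is
the whole interior of $\tM$.

For this warped product, (i) implies $\Ric_S\ge-(m-1)$. On the other hand, integrating (iii) shows that
metric balls in a wall have at least the volume of balls of the same radius in $\H^m$. By the equality case
of Bishop's volume comparison, $S$ is hyperbolic. Hence so are the warped product and $M$.
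\end{proof}

Surfaces need no chimneys, since for them the theorem reduces to the Schwarz lemma.

\begin{proof}[The case $n=2$]
If $\chi(M)\ge0$, the orthospectrum is empty and both inequalities are strict. Otherwise write the metric as
$e^{2u}g_0$, where $g_0$ is hyperbolic with geodesic boundary. With respect to $g_0$, conditions (i) and (ii)
say that $\Delta u\le e^{2u}-1$ and $\partial_\nu u\ge0$. Put $u_-=\max(-u,0)$. Then
$$\int_M u_-(e^{2u}-1)\ge\int_M u_-\Delta u=\int_S u_-\partial_\nu u+\int_M|\nabla u_-|^2\ge0,$$
so $u\ge0$. Thus the area of $M$, the length of $S$ and each $l_i$ are at least what they are for $g_0$.
The functions $a_2$ and $v_2$ are decreasing; the latter is a positive multiple of the Rogers dilogarithm of
$1/\cosh^2(l/2)$, by \cite{Bridgeman, Masai_McShane}. So both inequalities follow from the Identities
for $g_0$.

Equality for the area of $M$ forces $u=0$. Equality for the length of $S$ forces $u=0$ on $S$, and then
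$u=0$ everywhere by the strong maximum principle and Hopf's lemma.
\end{proof}

\section{Comparing chimneys}\label{comparison_section}

We now prove the Chimney Comparison, treating both kinds of source together until the last step. The idea is
that the distance to $Q$, restricted to $P$, satisfies an elliptic inequality which involves only the
intrinsic geometry of $P$. We symmetrize this inequality by Talenti's method \cite{Talenti}, and finish with
a one-dimensional comparison in the manner of Chiti \cite{Chiti}.

Write $\Omega=\Omega_{m-1}$, $\tau=f'/f$ and $\epsilon=(f')^2-f^2$. So $\tau=\tanh$ and $\epsilon=-1$ for a
wall, while $\tau=\coth$ and $\epsilon=1$ for a point. In both cases
$$\tau^2-1=\epsilon/f^2,\qquad\tau'=-\epsilon/f^2.$$
Define $\delta\colon P\to[l,\infty)$ by $\delta(x)=\dist(Q,x)$. Gradients, volumes and perimeters are taken
in $P$ unless we say otherwise.

\ingredient{the distance function} The function $\delta$ is proper. To see this, choose a compact set
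$K\subset P$ whose translates under the stabilizer $\Gamma_P$ cover $P$. If $g\in\Gamma_P$ and $gK$ meets
$\{\delta\le t\}$, then $g^{-1}Q$ comes within distance $t$ of $K$. Only finitely many translates of $Q$ do
so. Also $g\mapsto g^{-1}Q$ is injective on $\Gamma_P$; for a wall this is the acylindrical hypothesis. So
there are only finitely many such $g$.

The function $\delta$ is also locally semiconcave. Fix $s\in(0,l)$ small compared to the injectivity radius
of a closed Riemannian manifold containing $M$. If $v\in B$ and $x=E(v)$, then
$$x'\mapsto\delta(x)-s+\dist(\gamma_v(T(v)-s),x')$$
touches $\delta$ from above at $x$, and is smooth near $x$ with uniform bounds. In particular, by
Alexandrov's theorem, $\delta$ is twice differentiable almost everywhere.

Where $\delta$ is differentiable, the same support function shows that
$$\gamma_v'(T(v))=\nabla\delta+c\,\nu,\qquad\text{where }c=\sqrt{1-|\nabla\delta|^2}.$$
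Hence almost every $x\in P$ is $E(v)$ for exactly one $v\in B$. The shortest paths from $Q$ to a compact
subset of $P$ form a compact family, and all are transverse to $P$. So $c$ is locally bounded away from $0$.

\ingredient{a measure on the top} Define $d\sigma=c\,f(\delta)^{-m}\,dx$ on $P$. The Jacobian of $E$ at $v$
is $J(v,T(v))/\langle\gamma_v'(T(v)),\nu\rangle$. So the area formula gives, for Borel $w\ge0$,
\begin{equation}\label{transfer}
\int_B w(T(v))\,j(v,T(v))\,dv=\int_P w(\delta)\,d\sigma.
\end{equation}
Our task is therefore to bound from below the distribution of $\delta$ with respect to $\sigma$.

\ingredient{an elliptic inequality} Put $X=f(\delta)^{-m}\nabla\delta/c$. We claim that
\begin{equation}\label{weak}
-\int_P\langle\nabla\zeta,X\rangle\,dx\le m\int_P\zeta\,\tau(\delta)\,d\sigma
\end{equation}
for every compactly supported Lipschitz function $\zeta\ge0$.

By Sard's theorem, almost every $x\in P$ is both a regular value of $E$ and a point where $\delta$ is twice
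differentiable. Take such an $x=E(v)$, with $v\in B$. Then $J(v,T(v))\ne0$, so, after extending $\tM$
slightly, the map $(v,t)\mapsto\gamma_v(t)$ has a local inverse near $x$. Its $t$-coordinate is a smooth
function $D$ whose ambient gradient has length $1$, and $D|_P$ touches $\delta$ from above at $x$. By
\eqref{HK}, the ambient Laplacian satisfies
$$\Delta D(x)=\partial_t\log J(v,T(v))\le m\tau(\delta(x)).$$
For $Y$ tangent to $P$ at $x$, convexity gives
$$\Hess D(Y,Y)=\Hess_P(D|_P)(Y,Y)+c\,\II(Y,Y)\ge\Hess_P\delta(Y,Y).$$
The ambient gradient $\nabla\delta+c\nu$ of $D$ lies in the kernel of $\Hess D$, so
$\Hess D(\nu,\nu)=c^{-2}\Hess D(\nabla\delta,\nabla\delta)$. Taking the trace,
$$m\tau(\delta)\ge\Delta D\ge\Delta_P\delta+c^{-2}\Hess_P\delta(\nabla\delta,\nabla\delta)
=c\,\dv(\nabla\delta/c).$$
Here the divergence is evaluated on the second order Taylor expansion of $\delta$. It follows that, almost
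everywhere,
\begin{equation}\label{pointwise}
\dv X\le m\tau(\delta)f(\delta)^{-m}\,\frac{1-|\nabla\delta|^2}{c}=m\tau(\delta)f(\delta)^{-m}c.
\end{equation}

To deduce \eqref{weak}, we may assume that $\zeta$ is supported in a small chart. Mollify $\delta$ in this
chart to get smooth functions $\delta_p$, and define $X_p$ from $\delta_p$ as $X$ was defined from $\delta$.
For large $p$, the norms $|\nabla\delta_p|$ are uniformly bounded away from $1$, and the Hessians are
uniformly bounded above. The first and second derivatives converge almost everywhere to those of $\delta$.
Now $\dv X_p$ is the pairing of $\Hess\delta_p$ with a bounded positive definite matrix, plus bounded terms,
so it is uniformly bounded above. Integrate $\zeta\,\dv X_p$ by parts and let $p\to\infty$. Fatou's lemma
and \eqref{pointwise} give \eqref{weak}.

\ingredient{symmetrization} A ball of radius $\rho$ in $\H^m$ has perimeter $I(\rho)=\Omega\sinh^{m-1}\rho$
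and volume $V(\rho)=\int_0^\rho I$. By (iii), the wall $P$ is noncompact, and so has infinite volume. For
$\rho>0$, let $t(\rho)$ be the least $t$ such that $\{\delta\le t\}$ has volume at least $V(\rho)$. This is
nondecreasing, with limits $l$ at $0$ and $\infty$ at $\infty$. Choose nested Borel sets $P_\rho$ of volume
$V(\rho)$ with
$$\{\delta<t(\rho)\}\subset P_\rho\subset\{\delta\le t(\rho)\},$$
and put
$$F(\rho)=\sigma(P_\rho),\qquad G(\rho)=m\int_{P_\rho}\tau(\delta)\,d\sigma.$$
These functions are locally Lipschitz on $(0,\infty)$, and $F'$ is locally bounded away from $0$.

Let $\rho_1<\rho_2$, and write $t_1=t(\rho_1)$, $t_2=t(\rho_2)$ and $Z=P_{\rho_2}\setminus P_{\rho_1}$.
Recall that $\nabla\delta=0$ almost everywhere on each level set. The coarea formula and (iii) give
\begin{equation}\label{coarea}
\int_Z|\nabla\delta|\,dx\ge I(\rho_1)(t_2-t_1).
\end{equation}
As $|\nabla\delta|\le1$, it follows that $t(\rho)$ is locally Lipschitz, with $0\le t'\le1$. Since
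$c^2+|\nabla\delta|^2=1$, we have
$$\Big(\int_Z c\,dx\Big)^2+\Big(\int_Z|\nabla\delta|\,dx\Big)^2\le\big(V(\rho_2)-V(\rho_1)\big)^2.$$
If $t_1<t_2$, apply \eqref{weak} with $\zeta=\min\big(1,(t_2-\delta)_+/(t_2-t_1)\big)$. Together with the
Cauchy--Schwarz inequality, this gives
$$\Big(\int_Z\frac{|\nabla\delta|}{f(\delta)^m}\,dx\Big)^2
\le\sigma(Z)\int_Z\frac{|\nabla\delta|^2}{c\,f(\delta)^m}\,dx\le\sigma(Z)\,(t_2-t_1)\,G(\rho_2).$$
Divide the last two displays by $(\rho_2-\rho_1)^2$, use \eqref{coarea}, and let $\rho_2\to\rho_1$. From now
on $f$ and $\tau$ are evaluated at $t(\rho)$, and we put $y=(\sinh\rho)/f$. The result is that for almost
every $\rho$,
\begin{align}
F'&\le\Omega\,y^{m-1}\sqrt{1-(t')^2}\,/f,\label{first}\\
\Omega^2y^{2m-2}\,t'/f^2&\le G\,F'.\label{second}
\end{align}

\ingredient{a second radius} Let $\sn=\sinh$ if $\epsilon=-1$ and $\sn=\sin$ if $\epsilon=1$. If $Q$ is a
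point and $\sigma(P)\ge\Omega_m/2$, then (b) already follows from \eqref{HK} and \eqref{transfer}, since
$h<1/2$. So when $\epsilon=1$ we assume $\sigma(P)<\Omega_m/2$. Define $R=R(\rho)$ by
$$F=\Omega\int_0^R\sn^{m-1}r\,dr.$$
Then $R$ is a locally bi-Lipschitz map from $(0,\infty)$ onto an interval $(0,R_\infty)$, and
$R_\infty<\pi/2$ if $\epsilon=1$. We claim that
\begin{equation}\label{iso}
y\ge\sn R.
\end{equation}

Note that $\cosh^2\rho-\tau^2\sinh^2\rho=1-\epsilon y^2$. Wherever this is positive, the Cauchy--Schwarz
inequality gives
$$f\,y'=\cosh\rho-t'\,\tau\sinh\rho\ge\sqrt{1-\epsilon y^2}\,\sqrt{1-(t')^2}.$$
Put $\Theta(y)=\Omega\int_0^y s^{m-1}(1-\epsilon s^2)^{-1/2}\,ds$, so that $\Theta(\sn R)=F$. By
\eqref{first}, the function $\Theta(y)-F$ is nondecreasing on every interval on which $\epsilon y^2<1$. It
tends to $0$ as $\rho\to0$, which proves \eqref{iso} for $\epsilon=-1$. For $\epsilon=1$, the claim is
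trivial where $y\ge1$. A maximal interval on which $y<1$ begins either at $\rho=0$, or at a point where $y=1$
and $\Theta(y)=\Omega_m/2>F$. So \eqref{iso} holds in this case too.

Now use $R$ as the variable, and define $\varphi(R)=\tau(t(\rho))$. This function is monotone, locally
Lipschitz on $(0,R_\infty)$, and has limits $\varphi_0=\tau(l)$ at $0$ and $1$ at $R_\infty$. By
construction, for Borel $W\ge0$,
\begin{equation}\label{distribution}
\int_P W(\tau(\delta))\,d\sigma=\Omega\int_0^{R_\infty}W(\varphi(R))\sn^{m-1}R\,dR,
\end{equation}
and likewise $G=m\Omega\int_0^R\varphi\sn^{m-1}$. Since $t'/f^2$ is the absolute value of the derivative of
$\tau(t(\rho))$, inequalities \eqref{second} and \eqref{iso} combine to give, almost everywhere,
\begin{equation}\label{linear}
|\varphi'(R)|\sn^{m-1}R\le m\int_0^R\varphi(r)\sn^{m-1}r\,dr.
\end{equation}
This inequality is linear in $\varphi$, and it implies both parts of the comparison.

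\begin{proof}[Proof of (a)]
Here $\varphi$ rises from $\varphi_0=\tanh l$ to $1$. Fix $R_1<R_\infty$, and let $\mu$ be the maximum of
$\varphi(R)/\cosh R$ on $[0,R_1]$. On this interval \eqref{linear} gives $\varphi'\le\mu\sinh R$, and hence
$\varphi\le\varphi_0+\mu(\cosh R-1)$. At a point where the maximum is attained, this says
$\mu\le\varphi_0$. Therefore
$$\varphi\le\varphi_0\cosh R\qquad\text{and}\qquad\varphi'\le\varphi_0\sinh R$$
on $(0,R_\infty)$. Given $w$, define $W$ by $W(\tanh T)=w(T)$. Using \eqref{distribution}, these two bounds,
and $m\ge2$, we get
\begin{align}
\int_P w(\delta)\,d\sigma
&\ge\frac\Omega{\varphi_0}\int_0^{R_\infty}W(\varphi)\sinh^{m-2}R\;\varphi'\,dR\notag\\
&\ge\frac\Omega{\varphi_0}\int_{\varphi_0}^1W(s)\Big(\frac{s^2}{\varphi_0^2}-1\Big)^{(m-2)/2}ds
=\langle w\rangle_l.\label{model}
\end{align}
The last equality is the substitution $s=\tanh l\cosh r$. By \eqref{transfer}, this proves (a).
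\end{proof}

\begin{proof}[Proof of (b)]
Here $\varphi$ falls from $\varphi_0=\coth l$ to $1$. Put $u=\varphi/\cos R$ and
$$U(R)=u(R)\sin^mR-m\int_0^R\varphi(r)\sin^{m-1}r\,dr.$$
Then $U(0)=0$ and $U'=u'\sin^mR$, and \eqref{linear} becomes
$$U\le u'\cos R\,\sin^{m-1}R=U'\cot R.$$
So $U\cos R$ is nondecreasing. Hence $U\ge0$, and then $u'\ge0$. Thus $\varphi\ge\coth l\cos R$, and letting
$R\to R_\infty$ gives $\cos R_\infty\le\tanh l$. By \eqref{HK} and \eqref{transfer}, the measure of $B$ is
at least
$$\sigma(P)=\Omega\int_0^{R_\infty}\sin^{m-1}r\,dr\ge\Omega_m h(l).\qedhere$$
\end{proof}

\begin{remark}
The measure $\sigma$ is the volume element of the graph of $\delta$ in the Lorentz metric
$(g_P-dt^2)/f(t)^2$, and \eqref{pointwise} says that the mean curvature of this graph has a sign. If $P$ is
hyperbolic, the metric is anti-de Sitter for a wall and de Sitter for a point. This explains why $R$ is a
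hyperbolic radius in one case and a spherical radius in the other.
\end{remark}

\section{Explicit formulae}\label{explicit_section}

Suppose $n$ is odd. Calegari \cite{Calegari} observed that $a_n(l)$ is then a rational function of $e^l$, and
that the Chern--Gauss--Bonnet theorem turns Basmajian's identity into a formula
$\chi(S)=\sum_i q_n(e^{l_i})$. Since a hyperbolic $S$ has area $(-1)^{m/2}\Omega_m\chi(S)/2$, his rational
function is given by $q_n(e^l)=(-1)^{m/2}\,2a_n(l)/\Omega_m$. The area inequality extends his formula as
follows.

\begin{rational}
Let $n$ be odd, and let $M$ be a compact $n$-manifold with $\Ric\ge-(n-1)$ whose boundary $S$ is convex and
intrinsically hyperbolic. Then
$$\sum_i|q_n(e^{l_i})|\le|\chi(S)|,$$
with equality if and only if $M$ is hyperbolic and $S$ is totally geodesic.
\end{rational}

\begin{example}
For $n=3$, formula \eqref{model} gives $a_3(l)=8\pi/(e^{2l}-1)$ and $v_3(l)=2\pi(l+1)/(e^{2l}-1)$. The second
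is the closed form of \cite{Masai_McShane}, up to normalization. In this dimension it suffices that $S$ have
curvature at most $-1$, since then $\area(S)\le-2\pi\chi(S)$. So every compact $3$-manifold with
$\Ric\ge-2$ and convex boundary of curvature at most $-1$ satisfies
$$\sum_i\frac1{e^{2l_i}-1}\le-\frac{\chi(S)}4\qquad\text{and}\qquad
\sum_i\frac{l_i+1}{e^{2l_i}-1}\le\frac{\volume(M)}{2\pi}.$$
For $n=5$ one finds $q_5(x)=4(3x^2-1)/(x^2-1)^3$. (The expression for $q_5$ in the arXiv version of
\cite{Calegari} does not vanish at infinity, and should be replaced by this one.)
\end{example}

The functions $a_n$ and $v_n$ are decreasing; for $n\ge3$ this is visible in \eqref{model}. So a hyperbolic
metric is extremal among admissible metrics in the following sense.

\begin{corollary}
Let $g_0$ be a hyperbolic metric on $M$ with totally geodesic boundary. Let $g$ be an admissible metric for
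which either $\area(S)$ or $\volume(M)$ is at most its value for $g_0$. Then either $g$ is also hyperbolic
with totally geodesic boundary, or some relative homotopy class of arcs has strictly greater minimal length
for $g$ than for $g_0$.
\end{corollary}

\begin{proof}
Suppose no class is longer for $g$. Then the relevant sum for $g$ is at least the sum for $g_0$, which is the
area or volume for $g_0$. So $g$ achieves equality in one of the Orthospectrum Inequalities.
\end{proof}

\begin{remark}
Let $M$ be admissible with $n\ge3$. Keeping a single base in \eqref{area_chain} shows that a ball of radius
$\iota(l_i)$ in $\H^m$ has at most the area of either component of $S$ on which the corresponding arc ends.
This is a version, under a Ricci bound, of Basmajian's tubular neighborhood theorem \cite{Basmajian_tubes}.
Keeping the function $w$ gives
$$\int_{\{T<\infty\}\subset S}w(T)\,dv\ge2\sum_i\langle w\rangle_{l_i}.$$
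For powers of $T$, this turns the moment identities of Vlamis \cite{Vlamis} into inequalities.
\end{remark}

\begin{example}
Admissible metrics are plentiful. Let $M$ be any compact manifold whose boundary carries a hyperbolic metric
$g_S$. Extend $g_S$ to a metric on $M$ which is a product near $S$, and rescale by a constant $\lambda^2>1$
so that $\Ric>-m$. Attach a long collar with metric $dt^2+\psi(t)^2g_S$, where $\psi$ falls slowly from
$\lambda$ to $1$ and is constant near both ends. The Ricci curvatures of the collar are $-m\psi''/\psi$ and
$-\psi''/\psi-(m-1)(1+(\psi')^2)/\psi^2$, and both exceed $-m$ if $\psi'$ and $\psi''$ are small. The
resulting metric is admissible, and stays so under small perturbations supported in the interior.
\end{example}

\begin{remark}
The orthospectrum has to be restricted to acylindrical pairs. If $\Sigma$ is a closed hyperbolic
$m$-manifold, then the product $\Sigma\times[0,\eta]$ is admissible and its two walls are at distance $\eta$,
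but $a_n(\eta)\to\infty$ as $\eta\to0$.

Condition (iii) cannot be dropped either, at least for $n\ge4$. The product of a hyperbolic pair of pants
with a round $(n-2)$-sphere of radius $\eta$ satisfies (i) and (ii). Its orthospectrum does not depend on
$\eta$, while its volume and boundary area tend to $0$ with $\eta$.

We do not know whether, for $n\ge3$, condition (ii) can be weakened to nonnegative mean curvature. That would
be enough at the base of a chimney. But we use full convexity at the top, in the proof of \eqref{pointwise},
and also to keep shortest paths from running along the boundary.
\end{remark}

\end{document}
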